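\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Sm}{{\mathcal N}_+}
\newcommand{\J}{{\mathcal J}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\z}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Majorants in Aleksandrov's question \\ on Schwarz integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\bigskip\par\noindent{\bf \S 1. Distribution functions and Schwarz integrals.}

\medskip\par\noindent
Let $f$ be analytic in the unit disc $\D$. {\em Which upper bounds for the
distribution function of its boundary values force $f$ to be the Schwarz
integral
\[
f(z)=\int_\T \frac{\z+z}{\z-z}\,d\mu(\z) \tag{1.1}
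\]
of a finite real measure $\mu$ on the unit circle $\T$?} We shall describe
all such bounds.

Let $m$ be the normalized Lebesgue measure on $\T$, and put
$m_f(t)=m\{|f|\ge t\}$. The symbols $O$ and $o$ refer to $t\to\infty$ unless
stated otherwise. Every Schwarz integral has the following properties (see
\cite{CMR}).

\smallskip\par\noindent{\bf (i)} (Smirnov). $f$ belongs to the class $\Sm$:
the functions $\log^+|f_r|$, where $f_r(\z)=f(r\z)$ and $0<r<1$, are
uniformly integrable on $\T$.

\smallskip\par\noindent{\bf (ii)} $\re f\in L^1(\T)$ and $f(0)\in\R$.

\smallskip\par\noindent{\bf (iii)} (Kolmogorov). $m_f(t)=O(1/t)$.

\smallskip\par\noindent
Hruschev and Vinogradov \cite{HV} sharpened (iii). In the normalization
(1.1), their result reads $tm_f(t)\to\frac2\pi\|\mu_{\rm sing}\|$. The
converse statement is due to Aleksandrov \cite{A1}, \cite{A2}.

\medskip\par\noindent{\bf Theorem A. }{\em An analytic function with
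properties (i), (ii) and (iii) is a Schwarz integral.}

\medskip
Aleksandrov asked whether it is enough to know (iii) along some sequence of
levels $t_n\to\infty$. Sodin \cite{So} gave a negative answer, together with
a positive substitute.

\medskip\par\noindent{\bf Theorem S. }{\em There is a non-constant $f\in\Sm$
with $\re f=0$ a.e.\ on $\T$ and $\liminf_{t\to\infty}tm_f(t)=0$. However,
$f$ is a Schwarz integral if it satisfies (i), (ii) and $m_f\le\ph$, where}
\[
\liminf_{R\to\infty}R\int_R^\infty\frac{\ph(t)}{t}\,dt<\infty . \tag{1.2}
\]

A wide gap separates these two assertions. For instance, they do not decide
whether the bounds $m_f(n!)\le C/n!$ suffice. To close the gap, we allow the
integration in (1.2) to skip inconvenient levels. Call a measurable set
$F\subset[1,\infty)$ {\em admissible} if it contains a neighbourhood of
$+\infty$, and put
\[
e_F(t)=\exp\Big(-\int_{F\cap(0,t)}\frac{ds}{s}\Big),\qquad
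\J(\ph)=\lim_{R\to\infty}\ \inf_{F\subset[R,\infty)}\int_F\ph(t)\,e_F(t)\,dt .
\]
The infimum is taken over admissible sets, and it does not decrease with $R$.
The choice $F=[R,\infty)$ gives the expression in (1.2), so (1.2) implies
$\J(\ph)<\infty$.

\medskip\par\noindent{\bf Theorem 1. }{\em Let $\ph\ge0$ be a non-increasing
function on $(0,\infty)$.

\smallskip\par\noindent
(a) If $\J(\ph)<\infty$, then every $f$ satisfying (i), (ii) and $m_f=O(\ph)$
is a Schwarz integral.

\smallskip\par\noindent
(b) If $\J(\ph)=\infty$, then there is a function $f\in\Sm$ with $f(0)=0$,
$\re f=0$ a.e.\ on $\T$ and $m_f=o(\ph)$ which is not a Schwarz integral.}

\medskip
Since $e_F(t)\,dt/t$ is a probability measure on $F$, we have
$\J(\ph)=\lim t\ph(t)$ whenever this limit exists. So a function with
properties (i) and (ii) is a Schwarz integral exactly when $\J(m_f)<\infty$,
and then
\[
\|\mu\|=\|\re f\|_{L^1(\T)}+\frac\pi2\,\J(m_f).
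\]
By part (b), $\J(m_f)<\infty$ is the weakest of all sufficient conditions on
$m_f$ that are inherited by functions which are smaller near infinity.

We can now say for which sequences of levels Aleksandrov's question has a
positive answer. Let $0<t_1<t_2<\dots\to\infty$ and $L_n=\log(t_{n+1}/t_n)$.
Call $\{t_n\}$ a {\em test sequence} if (i), (ii) and
$\sup_n t_nm_f(t_n)<\infty$ always imply (1.1). Define the exponential tower
by $E_0=1$, $E_{j+1}=e^{E_j}$, and let $\log^*t=\min\{j\ge0:\,t\le E_j\}$.

\medskip\par\noindent{\bf Theorem 2. }{\em (a) $\{t_n\}$ is a test sequence
if and only if
\[
\sup_n\ \inf\big(y_n+e^{-y_n}y_{n+1}+e^{-y_n-y_{n+1}}y_{n+2}+\dots\big)<\infty ,
\tag{1.3}
\]
where the infimum is taken over $y_k\in[0,L_k]$ such that $y_k=L_k$ for all
large $k$. If (1.3) fails, there is a non-constant $f\in\Sm$ with $\re f=0$
a.e.\ on $\T$ and $t_nm_f(t_n)\to0$.

\smallskip\par\noindent
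(b) Every test sequence satisfies
\[
n-\log^*t_n\to+\infty . \tag{1.4}
\]

\par\noindent
(c) If $\inf_n L_n>0$ and $\sup_n L_{n+1}e^{-L_n}<\infty$, then (1.4) is also
sufficient.}

\medskip
Thus $n!$, $2^{2^n}$, and $\exp\exp\dots\exp n$ with any fixed number of
exponentials are test sequences, while the tower $E_n$ is not.

Theorem 1(a), like the positive part of Theorem S, rests on the positivity of
a logarithmic determinant (see \cite{So} and \cite{MOS}). For Theorem 1(b) we
need a converse, which recovers a function from its determinant. For a
probability measure $\nu$ on $\C$ with $\int\log^+|z|\,d\nu<\infty$, put
\[
U_\nu(w)=\int\log|w-z|\,d\nu(z).
\]
Let $\nu_f$ denote the image of $m$ under the boundary values of $f$.

\medskip\par\noindent{\bf Theorem 3. }{\em Let $\nu$ be a probability measure
on $\C$ with $\int\log^+|z|\,d\nu<\infty$. Suppose that $U_\nu(w)\ge\log|w|$
on $\C$, that $U_\nu$ is bounded below, and that its set of discontinuities
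is polar. Then $\nu=\nu_f$ for some $f\in\Sm$ with $f(0)=0$.}

\medskip
The description of the measures $\nu_f$ was begun by Sundberg \cite{Su} and
Bishop \cite{B}. The three conditions on $U_\nu$ are those of Fu, Li and
Zhang \cite{FLZ}. They proved that the conditions are necessary for non-zero
$f\in\Sm$ with $f(0)=0$, and sufficient when $\int|z|^p\,d\nu<\infty$ for
some $p>0$. What Theorem 3 adds is the removal of this moment assumption,
which our application does not allow (see 5.2).

\bigskip\par\noindent{\bf \S 2. Proof of Theorem 1.}

\medskip\par\noindent{\bf 2.1 A differential inequality. }
By a {\em profile} we mean a non-increasing function
$\psi:(0,\infty)\to(0,1]$, equal to $1$ near the origin, such that
\[
\psi(t)\le N(t):=\int_t^\infty\frac{\psi(s)}{s}\,ds<\infty\quad(t>0),
\qquad tN(t)\to\infty . \tag{2.1}
\]
Note that $tN(t)$ does not decrease, since its derivative is $N-\psi$.

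\medskip\par\noindent{\bf Lemma 1. }{\em For a non-increasing $\ph\ge0$, the
following are equivalent.

\smallskip\par\noindent
(1) $\J(\ph)=\infty$.

\smallskip\par\noindent
(2) On some ray $[R_0,\infty)$ there is a non-decreasing locally Lipschitz
function $\alpha$ such that $\alpha(t)\to\infty$, $\alpha(t)=o(t)$, and
$t\alpha'\ge\alpha-t\ph$ a.e.

\smallskip\par\noindent
(3) There is a profile $\psi$ with $\psi(t)\le\ph(t)$ for large $t$.

\smallskip\par\noindent
(4) There is a profile $\psi$ with $\psi=o(\ph)$.}

\medskip\par\noindent{\em Proof.} We shall use the identity
\[
(\alpha e_F)'=e_F\cdot(\alpha'-{\bf 1}_F\,\alpha/t)\qquad\mbox{a.e.} \tag{2.2}
\]

(2)$\Rightarrow$(1). Let $R\ge R_0$ and let $F\subset[R,\infty)$ be
admissible. By (2.2), $(\alpha e_F)'\ge-{\bf 1}_F\,\ph\,e_F$. For large $t$
the function $te_F(t)$ is constant, so $\alpha e_F\to0$. Integration gives
$\int_F\ph\,e_F\,dt\ge\alpha(R)$, and $\alpha(R)\to\infty$.

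\smallskip
(1)$\Rightarrow$(3). Clearly $\ph>0$. We may replace $\ph$ by $\min(\ph,1)$.
Indeed, if $\ph\to0$, nothing changes near infinity, and otherwise all the
integrals defining $\J$ still diverge. We may also redefine $\ph$ to be $1$
on any interval $(0,R)$.

Suppose first that $t\ph(t)\to\infty$. Take $\ph=1$ on $(0,1)$, and put
\[
\psi(t)=\min\Big\{t^{-1/2},\ \inf_{y\ge1}y\ph(yt)\Big\}\le\ph(t).
\]
This function does not increase. The product
$t\psi(t)=\min\{t^{1/2},\inf_{s\ge t}s\ph(s)\}$ equals $t$ near the origin,
does not decrease, and tends to infinity. Hence
$\psi(t)\le\int_t^\infty s\psi(s)s^{-2}\,ds<\infty$, and $\psi$ is a profile.

Now suppose that $\liminf t\ph(t)<c/4$ for some finite $c$. Choose $R\ge1$ so
that $\int_F\ph\,e_F\,dt>c$ for all admissible $F\subset[R,\infty)$, and take
$\ph=1$ on $(0,R)$. Consider the equation
\[
tN'=-\min(\ph,N),\qquad N(R)=c/R .
\]
Its right-hand side is Lipschitz in $N$, so it has a unique locally Lipschitz
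solution on $(0,\infty)$. This solution is positive, because zero also solves
the equation, and therefore it decreases. The function $\alpha=tN$ satisfies
$t\alpha'=(\alpha-t\ph)_+$.

We claim that $N\to0$. If not, the convergence of
$\int_R^\infty\min(\ph,N)\,dt/t$ forces $\ph\to0$, so the set
$F=\{t\ge R:\,\ph(t)<N(t)\}$ is admissible. By (2.2),
$(\alpha e_F)'=-{\bf 1}_F\,\ph\,e_F$ a.e.\ on $[R,\infty)$. Thus
$\int_F\ph\,e_F\,dt\le\alpha(R)=c$, contrary to the choice of $R$.

Next, there are arbitrarily large $s$ with $s\ph(s)<c/4$. On each of the
intervals $[s,2s]$ we have $t\ph\le c/2$ and $\alpha\ge c$, so that
$t\alpha'\ge c/2$. Hence $\alpha\to\infty$. Finally, $N(t)\to\infty$ as
$t\to0$. It follows that $\psi=\min(\ph,N)$ is a profile.

\smallskip
(3)$\Rightarrow$(4). Put $\kappa=\psi/N\in(0,1]$. Since $N\to0$ and
$tN\to\infty$, both $\int_1^\infty\kappa\,dt/t$ and
$\int_1^\infty(1-\kappa)\,dt/t$ diverge. We claim that
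\[
\int_1^\infty\kappa(1-\kappa)\,\frac{dt}{t}=\infty . \tag{2.3}
\]
This is clear if $\kappa\ge1/4$ near infinity, or if $\kappa\le1/2$ near
infinity. Otherwise take an arbitrarily large $a$ with $\kappa(a)<1/4$, and
let $b=\inf\{t>a:\,\kappa(t)>1/2\}$. The function
$\kappa(t)/t=\psi(t)/(tN(t))$ does not increase, so $\kappa(t)\ge t/(2b)$ for
$t\le b$. Therefore $a<b/2$, and $1/4\le\kappa\le1/2$ on $(b/2,b)$. This
proves (2.3).

Now set
\[
\eta(t)=\exp\Big(-\frac12\int_1^t\kappa(1-\kappa)\,\frac{ds}{s}\Big),
\qquad \alpha(t)=\tfrac12\,t\,\eta(t)N(t).
\]
Then $t\alpha'/\alpha=(1-\kappa)(1-\kappa/2)\ge(1-\kappa)/2$. So $\alpha$ does
not decrease and tends to infinity. Also $\alpha=o(t)$, and
$\alpha-t\alpha'\le2\kappa\alpha=t\eta\psi$. Thus (2) holds for the
non-increasing function $\eta\psi$. By the implications already proved, some
profile lies below $\eta\psi$ near infinity, and $\eta\psi=o(\ph)$ by (2.3).

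\smallskip
(4)$\Rightarrow$(2). Take $\alpha=tN$. $\Box$

\medskip\par\noindent{\bf 2.2 Proof of part (a). }
We show that a function which is not a Schwarz integral produces a solution
of the differential inequality. For $g\in\Sm$, put
\[
N_g(t)=\int_t^\infty\frac{m_g(s)}{s}\,ds=\int_\T\log^+\frac{|g|}{t}\,dm .
\]

\medskip\par\noindent{\bf Lemma 2. }{\em Let $g\in\Sm$, $g(0)=0$, $\re g=0$
a.e.\ on $\T$, and let $tm_g(t)$ be unbounded. Then there is a non-decreasing
locally Lipschitz function $\alpha$ on $(0,\infty)$ such that}
\[
\alpha(t)\to\infty,\qquad\alpha(t)\le tN_g(t),\qquad
t\alpha'\ge\alpha-4tm_g\quad\mbox{a.e.}
\]

\par\noindent{\em Proof.} As in \cite{So}, consider the logarithmic
determinant
\[
u(w)=\int_\T\log|1-wg|\,dm .
\]
It is non-negative, because $1-wg$ belongs to $\Sm$ and equals $1$ at the
origin. Since $g$ is imaginary on $\T$, the function $u$ is harmonic off the
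imaginary axis and $u(-\bar w)=u(w)$. Harnack's inequality in the right
half-plane shows that $u(r)/r$ does not increase for $r>0$, and that
\[
u(re^{i\theta})\ge\frac{|\cos\theta|}{1+|\sin\theta|}\,u(r)
\ge\tfrac12|\cos\theta|\,u(r).
\]
The mean of $u$ over the circle $|w|=1/t$ is $N_g(t)$, while
$u(1/t)=\frac12\int\log(1+|g|^2/t^2)\,dm$. Hence
$N_g(t)\le u(1/t)\le\pi N_g(t)$. For $A(t)=tN_g(t)$ we obtain
\[
A(t)\le\pi A(s),\qquad 0<t\le s . \tag{2.4}
\]
The function $A(t)\ge tm_g(et)$ is unbounded, so $A(t)\to\infty$ by (2.4).

Put $\alpha(t)=\min_{s\ge t}A(s)$. This function does not decrease, does not
exceed $A$, and tends to infinity. It is locally Lipschitz, since its
increment over an interval is at most the oscillation of $A$ there.

At points where $4m_g(t)\ge N_g(t)$ we have $\alpha-4tm_g\le0$, and the
required inequality is trivial. Let $4m_g(t)<N_g(t)$. Since $m_g$ does not
increase,
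\[
A(te^y)\ge te^y\big(N_g(t)-y\,m_g(t)\big)\ge e^y(1-y/4)A(t),\qquad y\ge0 .
\]
On $[0,3]$ the factor $e^y(1-y/4)$ increases from $1$ to $e^3/4>\pi$. So
$A(s)\ge A(t)$ for $t\le s\le e^3t$, and by (2.4) the same holds for
$s\ge e^3t$. Thus the non-negative function $A-\alpha$ vanishes at $t$. For
almost all such $t$ we conclude that $t\alpha'=tA'=\alpha-tm_g$. $\Box$

\medskip
Suppose that $f$ satisfies (i), (ii) and $m_f=O(\ph)$, but is not a Schwarz
integral. Let $f_0$ be the Schwarz integral of $(\re f)\,dm+c\delta_1$, with
the real number $c$ chosen so that $f_0(0)=f(0)$. Put $g=(f-f_0)/2$. Then
$g\in\Sm$, $g(0)=0$, and $\re g=0$ a.e. Since $g$ is not a Schwarz integral,
$tm_g(t)$ is unbounded by Theorem A. By (iii), for some $C>0$ and all large
$t$,
\[
m_g(t)\le m_f(t)+m_{f_0}(t)\le C\big(\ph(t)+1/t\big). \tag{2.5}
\]
Take $\alpha$ from Lemma 2. It is $o(t)$, because $N_g\to0$. By (2.5), the
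function $\alpha/(4C)-1$ satisfies condition (2) of Lemma 1. Therefore
$\J(\ph)=\infty$, which proves (a).

\medskip\par\noindent{\bf 2.3 Proof of part (b). }
Here we use Theorem 3, whose proof in \S 4 does not depend on this section.
By Lemma 1, there is a profile $\psi=o(\ph)$. Let $X$ be a positive random
variable with ${\bf P}(X>t)=\psi(t)$ for a.e.\ $t$. Let $Y$ be independent of
$X$ and uniform on $[-1,1]$, and let $\nu$ be the law of $iXY$.

By (2.1), $\nu$ has a finite logarithmic moment. Since $X$ is bounded away
from zero, $\nu$ has a bounded density on the imaginary axis. Hence $U_\nu$
is finite and continuous on $\C$.

\medskip\par\noindent{\bf Lemma 3. }{\em $U_\nu(w)\ge\log|w|$ for all
$w\in\C$.}

\medskip\par\noindent{\em Proof.} For $r>0$, put
$\ell(r)=\frac12\log\big|\frac{1+r}{1-r}\big|$ and
\[
\Lambda(r)=\frac12\int_{-1}^1\log|1-ry|\,dy
=\frac12\log|1-r^2|-1+\frac{\ell(r)}{r} .
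\]
The function $\Lambda$ is locally absolutely continuous, $\Lambda(0+)=0$, and
$r\Lambda'(r)=1-\ell(r)/r$. So for $x>0$,
\[
U_\nu(\pm ix)-\log x={\bf E}\,\Lambda(X/x)
=\int_0^\infty\Big(1-\frac{\ell(r)}{r}\Big)\psi(xr)\,\frac{dr}{r},
\]
and the integral converges absolutely. Introduce the kernel
\[
H(r)=\frac12\Big[\Big(r+\frac1r\Big)\ell(r)-1\Big].
\]
It is positive, because $\ell(r)\ge\min(r,1/r)$. Moreover, $H(1/r)=H(r)$, and
$H(r)=O(r^2)$ as $r\to0$. Differentiation shows that
\[
H_1(r):=\int_0^rH(s)\,\frac{ds}{s}
=\frac12\Big[\Big(r-\frac1r\Big)\ell(r)+1\Big],
\]
whence $1-\ell(r)/r=H_1(r)-H(r)$. Changing the order of integration in the
term with $H_1$, and using (2.1), we arrive at
\[
U_\nu(\pm ix)-\log x
=\int_0^\infty H(r)\big[N(xr)-\psi(xr)\big]\,\frac{dr}{r}\ge0 .
\]

For imaginary $z$, the function $\log|w-z|$ is the Poisson integral of its
boundary values in each of the half-planes $\pm\re w>0$. By Fubini's theorem,
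the same is true of $U_\nu(w)-\log|w|$. The inequality therefore extends to
the whole plane. $\Box$

\medskip
By Lemma 3 and continuity, $U_\nu$ is bounded below. Theorem 3 gives
$f\in\Sm$ with $f(0)=0$ and $\nu_f=\nu$. Its boundary values are imaginary,
and $m_f(t)=\int_0^1\psi(t/y)\,dy$. Consequently,
\[
\tfrac12\psi(2t)\le m_f(t)\le\psi(t)=o(\ph(t)).
\]
If $f$ were a Schwarz integral, (iii) would give $\psi(t)=O(1/t)$. Then
$N(t)=O(1/t)$, contrary to (2.1). $\Box$

\bigskip\par\noindent{\bf \S 3. Proof of Theorem 2.}

\medskip\par\noindent
(a) Let $\ph=1/t_n$ on $[t_n,t_{n+1})$, and $\ph=1/t_1$ on $(0,t_1)$. The
sequence $t_nm_f(t_n)$ is bounded exactly when $m_f=O(\ph)$, and tends to
zero exactly when $m_f=o(\ph)$. By Theorem 1, it suffices to identify
$\J(\ph)$ with the left-hand side of (1.3).

For an admissible $F\subset[t_n,\infty)$, put $F_k=F\cap[t_k,t_{k+1})$ and
$y_k=\int_{F_k}dt/t$. Since $te_F(t)$ does not decrease,
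\[
\int_{F_k}\ph\,e_F\,dt=\int_{F_k}\frac{te_F(t)}{t_k}\,\frac{dt}{t}
\ge e_F(t_k)\,y_k=e^{-y_n-\dots-y_{k-1}}\,y_k .
\]
Equality holds when $F_k=[t_k,t_ke^{y_k})$. Summing over $k\ge n$ proves (a).

\medskip\par\noindent
(b) Choose $j$ so that the supremum in (1.3) is less than $E_j$. Fix $n$, and
choose $y_n,y_{n+1},\dots$ for which the series is less than $E_j$. Put
$s_k=y_k+e^{-y_k}y_{k+1}+\dots$ for $k\ge n$. Then
\[
s_{k+1}=e^{y_k}(s_k-y_k)\le e^{s_k},
\]
so $s_k\le E_{j+k-n}$. For large $k$ we have $L_k=y_k\le s_k$. Since $n$ is
arbitrary, for every integer $d$ we get $L_k\le E_{k-d}$ for all large $k$.
Hence, for large $k$,
\[
\log t_k\le{\rm const}+kE_{k-d-1}\le E_{k-d},
\]
that is, $\log^*t_k\le k-d+1$. This is (1.4).

\medskip\par\noindent
(c) By assumption, $L_k/t_k\le C/t_{k-1}$, and the ratios $t_{k+1}/t_k$ are
bounded away from $1$. Therefore
\[
M:=\sup_p\ t_p\sum_{k>p}\frac{L_k}{t_k}<\infty .
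\]
Fix $n$. If $L_k\ge E_{k-n}$ for all $k\ge n$, then $\log^*t_k\ge k-n$ for
large $k$, contrary to (1.4). So there is a first index $p\ge n$ with
$L_p<E_{p-n}$. Take $y_k=E_{k-n}$ for $n\le k<p$, and $y_k=L_k$ for $k\ge p$.
The terms of the series in (1.3) with $k>p$ add up to at most $M$. Those with
$k\le p$ add up to at most
\[
1+\sum_{j\ge1}E_j\,e^{-E_0-\dots-E_{j-1}}\le1+\sum_{j\ge1}e^{1-j}<3 ,
\]
since $E_je^{-E_{j-1}}=1$. Thus (1.3) holds. $\Box$

\bigskip\par\noindent{\bf \S 4. Proof of Theorem 3.}

\medskip\par\noindent
We follow the scheme of \cite{FLZ}: a point of continuity is obtained from
Baire's theorem, and a local perturbation shows that it has the required
distribution. The argument in \cite{FLZ} takes place in $H^2(\T^\infty)$ and
uses independent inner functions. We work instead with polynomials in one
variable and rapidly oscillating perturbations, a device familiar from
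\cite{BS} and \cite{P}.

\medskip\par\noindent{\bf 4.1 Compactness. }
For $\e>0$, let
\[
U_\sigma^\e(w)=\int\log\max(|w-z|,\e)\,d\sigma(z).
\]
This is the mean of $U_\sigma$ over the circle of radius $\e$ about $w$. It is
$\e^{-1}$-Lipschitz, and it decreases to $U_\sigma$ as $\e\downarrow0$.

Suppose that probability measures $\sigma_k$ converge weakly to $\sigma$, and
that $\log^+|z|$ is uniformly integrable with respect to them. Then
$U^\e_{\sigma_k}\to U^\e_\sigma$ locally uniformly. This yields a form of
Hartogs' lemma:

\smallskip\par\noindent{\bf (H)} {\em If $V$ is lower semicontinuous and
$U_\sigma<V$ on a compact set $K$, then $U_{\sigma_k}<V$ on $K$ for large
$k$.}

\smallskip\par\noindent
Indeed, by compactness $V-U_\sigma^\e$ has a positive lower bound on $K$ for
some $\e$, and $U_{\sigma_k}\le U^\e_{\sigma_k}$.

Let $\M$ be the set of probability measures $\sigma$ with a finite
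logarithmic moment such that $\log|w|\le U_\sigma(w)\le U_\nu(w)$ on $\C$.
Averaging over $|w|=R$, we get
\[
\sup_{\sigma\in\M}\int\log^+\frac{|z|}{R}\,d\sigma
\le\int\log^+\frac{|z|}{R}\,d\nu\to0,\qquad R\to\infty . \tag{4.1}
\]
So $\M$ is tight, and $\log^+|z|$ is uniformly integrable over $\M$. The
inequalities defining $\M$ are equivalent to the corresponding inequalities
for all circular means, and these pass to weak limits. Hence $\M$ is weakly
compact.

\medskip\par\noindent{\bf 4.2 The choice of $f$. }
Let $W$ be the largest lower semicontinuous minorant of $U_\nu$. By our
assumptions, $W$ is finite, $\log|w|\le W\le U_\nu$, and $W=U_\nu$ outside a
polar set. Write $U_f$ for $U_{\nu_f}$. Let $\Pol$ be the set of polynomials
$p$ such that
\[
p(0)=0\qquad\mbox{and}\qquad U_p<W\ \mbox{ on }\ p(\overline\D).
\]
It contains the zero polynomial. For $p\in\Pol$ we have $U_p=\log|w|$ off
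$p(\overline\D)$, and $\log|w|\le U_{p_r}\le U_p$ everywhere. Therefore
$\nu_{p_r}\in\M$ for $0<r\le1$.

Let $\X$ be the closure of $\Pol$ in the complete metric space of analytic
functions in $\D$ with locally uniform convergence. If $f\in\X$, then
$f(0)=0$ and $\nu_{f_r}\in\M$ for $r<1$. By (4.1), $f\in\Sm$, and letting
$r\to1$ we get $\nu_f\in\M$.

The function $\Phi(z)=\frac12\log(1+|z|^2)$ is strictly subharmonic. The
functional
\[
T(f)=\int\Phi\,d\nu_f=\sup_{r<1}\int_\T\Phi(f_r)\,dm
\]
is finite and lower semicontinuous on $\X$. By Baire's theorem it has a point
of continuity, which we denote by $f$ from now on. Choose $p_k\in\Pol$ with
$p_k\to f$ and, passing to a subsequence, with $\nu_{p_k}\to\sigma\in\M$.
Then
\[
T(f)=\int\Phi\,d\sigma . \tag{4.2}
\]

\medskip\par\noindent{\bf 4.3 The perturbation. }
We claim that
\[
U_\sigma\ge W\quad\mbox{on}\quad S=\operatorname{supp}\sigma . \tag{4.3}
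\]
Suppose that this fails at $w_0\in S$. By semicontinuity, there are $c\in\R$
and $\delta>0$ such that $U_\sigma<c<W$ for $|w-w_0|\le2\delta$. By (H), also
$U_{p_k}<c$ on this disc for large $k$. Fix such a $k$, and write $p=p_k$.

Put $B=\{|w-w_0|\le\delta\}$ and $\rho(z)=(\delta-|z-w_0|)_+$. Let $\tau_k$ be
the image of $m\times m$ under
$(\z,\xi)\mapsto p(\z)+\rho(p(\z))\,\xi$. Then
\[
U_{\tau_k}(w)=\int\log\max\big(|w-z|,\rho(z)\big)\,d\nu_p(z).
\]
Outside $B$ this equals $U_p(w)$. On $B$ it is at most
$U^\delta_{\nu_p}(w)\le c$. So $U_{\tau_k}<W$ on $K=p(\overline\D)\cup B$, and
hence on a compact neighbourhood $K'$ of $K$.

Choose Laurent polynomials $b_j$ with $|b_j-\rho\circ p|<1/j$ on $\T$, and set
\[
q_j(z)=p(z)+z^{n_j}b_j(z).
\]
If the integers $n_j$ are large enough, then:

\smallskip\par\noindent
-- the $q_j$ are polynomials, $q_j(0)=0$, and $q_j\to p$ locally uniformly in
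$\D$;

\smallskip\par\noindent
-- $\nu_{q_j}\to\tau_k$, because the distribution of $(\z,\z^n)$ tends to
$m\times m$ as $n\to\infty$;

\smallskip\par\noindent
-- $|q_j-p|\le\rho\circ p+1/j$ on $\overline\D$. On a thin annulus adjacent to
$\T$ this holds for every $n_j$ by continuity, and on the remaining disc
$z^nb_j\to0$ uniformly as $n\to\infty$.

\smallskip\par\noindent
By the last property, $q_j(\overline\D)$ lies within distance $1/j$ of $K$,
and so in $K'$ for large $j$. By (H), $U_{q_j}<W$ on $K'$ for large $j$. Thus
$q_j\in\Pol$ for large $j$, and
\[
T(q_j)\to\int\Phi\,d\tau_k=T(p_k)+\int\chi\,d\nu_{p_k},
\]
where $\chi(z)=\int_\T\Phi(z+\rho(z)\xi)\,dm(\xi)-\Phi(z)$. The function
$\chi$ does not depend on $k$. It is continuous, non-negative and compactly
supported, and $\chi(w_0)>0$. Choosing one sufficiently large $j$ for each
$k$, we obtain $Q_k\in\Pol$ such that $Q_k\to f$ and
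\[
T(Q_k)\to T(f)+\int\chi\,d\sigma>T(f).
\]
This contradicts the continuity of $T$ at $f$, and proves (4.3).

\medskip\par\noindent{\bf 4.4 Identification of the distribution. }
The function $h=U_\nu-U_\sigma$ is non-negative and subharmonic in
$\C\setminus S$. By the continuity principle \cite[Theorem 3.1.3]{R}, the
lower limit of $U_\sigma$ at a point of $S$ equals its lower limit along $S$.
(This statement is local, so $S$ need not be compact.) Together with (4.3),
it gives
\[
\limsup_{w\to z}h(w)\le U_\nu(z)-W(z),\qquad z\in\partial S .
\]
The right-hand side is finite everywhere and vanishes outside a polar set.
Also,
\[
h(w)\le U_\nu(w)-\log|w|\le\int\log\big(1+|z/w|\big)\,d\nu(z)\to0,
\qquad w\to\infty .
\]
In particular, $h$ is bounded. Apply the extended maximum principle
\cite[Theorem 3.6.9]{R} in the components of $\{|w|<R\}\setminus S$, and let
$R\to\infty$. We find that $h=0$ off $S$. On $S$ we have
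$W\le U_\sigma\le U_\nu$. Hence $U_\sigma=U_\nu$ a.e.\ in $\C$, and
$\sigma=\nu$.

Finally, $\Phi=U_\lambda$, where $\lambda$ has density
$\pi^{-1}(1+|w|^2)^{-2}$ with respect to area. By Fubini's theorem and (4.2),
\[
\int(U_\nu-U_f)\,d\lambda=\int\Phi\,d\nu-T(f)=0 .
\]
Since $U_f\le U_\nu$, the two potentials agree a.e., and $\nu_f=\nu$. $\Box$

\bigskip\par\noindent{\bf \S 5. Concluding remarks.}

\medskip\par\noindent{\bf 5.1 } A counter-example to Aleksandrov's question
can come arbitrarily close to satisfying (iii). {\em For every non-decreasing
function $\omega(t)\to\infty$ there is a non-constant $f\in\Sm$ with
$\re f=0$ a.e.\ on $\T$ and}
\[
\liminf_{t\to\infty}tm_f(t)=0,\qquad tm_f(t)=o(\omega(t)).
\]
In particular, $f$ can be taken in $\bigcap_{p<1}H^p$.

To see this, let $a_1=2$ and $a_{n+1}=e^{a_n-1}$, so that
$a_n\uparrow\infty$. Choose $t_n$ with $\omega(t_n)\ge a_{n+1}$ and
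$t_{n+1}\ge a_{n+1}t_n$. Put $\ph(t)=\min(1/t_n,\,a_{n+1}/t)$ on
$[t_n,t_{n+1})$, and $\ph=1/t_1$ on $(0,t_1)$. The function
\[
\alpha(t)=
\begin{cases}
(t/t_n)\big(a_n-\log(t/t_n)\big), & t_n\le t\le a_{n+1}t_n,\\
a_{n+1}, & a_{n+1}t_n\le t\le t_{n+1},
\end{cases}
\]
satisfies condition (2) of Lemma 1, with $t\alpha'=\alpha-t\ph$. Since
$t_n\ph(t_n)=1$ and $t\ph(t)\le\omega(t)$ for $t\ge t_1$, Theorem 1(b) gives
the required $f$.

\smallskip\par\noindent{\bf 5.2 } Let $t_{n+1}=2t_n$, except for a very
sparse infinite set of indices, for which $t_{n+1}=t_ne^{t_n}$. Then (1.4)
holds. But $\sum L_n/t_n=\infty$, so every series in (1.3) diverges. Thus
some regularity assumption is needed in Theorem 2(c).

The same example shows that $\Sm$ cannot be replaced by $\bigcup_{p>0}H^p$ in
Theorem 1(b). If the exceptional indices are sparse enough, the step function
$\ph$ of \S 3 satisfies $\ph\le2/t$ on intervals $[a_k,b_k]$ with
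$a_k\to\infty$ and $\log b_k/\log a_k\to\infty$. Let $f$ be any
counter-example for this $\ph$, and take $g$ and $\alpha$ as in 2.2. On these
intervals $t\alpha'\ge\alpha-C_1$, so $(\alpha-C_1)/t$ does not decrease
there. Hence $N_g(b_k)\ge1/a_k$ for large $k$. On the other hand, $g\in L^p$
would imply $N_g(t)=O(t^{-p})$. So neither $g$ nor $f$ belongs to any $H^p$.

\smallskip\par\noindent{\bf 5.3 } Condition (1.2) fails for the step function
of \S 3 whenever $t_{n+1}/t_n\to\infty$. Indeed, for $R=t_ne^y$ with
$0\le y\le L_n$,
\[
R\int_R^\infty\frac{\ph(t)}{t}\,dt\ge e^y(L_n-y)+e^{y-L_n}L_{n+1}
\ge\min(L_n,\,L_{n+1}/e),
\]
as one sees by treating the cases $y\le L_n-1$ and $y>L_n-1$ separately. So
(1.2) does not reach beyond geometric growth of the levels, whereas by
Theorem 2 the true threshold is the exponential tower.

\end{document}
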